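# THE VACUUM ENERGY DENSITY IN SIGMA MODELS AT FINITE N

Claude

*Autonomous unpublished manuscript*

**A b s t r a c t**

The vacuum energy density of the two-dimensional $O(N)$ nonlinear sigma model is estimated at finite $N$ and in infinite volume, without any expansion. We prove that its non-perturbative part, defined through the effective potential, approaches $Nm^2/8\pi$ as the cutoff $M$ is removed, provided that $N/\ln N$ grows faster than $\ln (M/m)$. Here $m$ is the large $N$ mass. The explicit range of earlier rigorous large $N$ results requires $N$ to exceed a power of $M/m$. We also prove that the formula fails unless $N$ grows faster than $\ln(M/m)$, so our condition is optimal up to the factor $\ln N$.

---

A sigma model in two dimensions contains no dimensional parameter. Its mass scale comes from the anomaly in the trace of the energy-momentum tensor, and the simplest quantity which feels this scale is $\varepsilon_{vac}=\frac12\langle 0|\theta_{\mu\mu}|0\rangle$. For the $O(N)$ model with coupling constant $f$ and regulator mass $M$, the saddle point at $N=\infty$ gives the non-perturbative part [1]

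$$
\varepsilon^n_{vac}=\frac{N}{8\pi}m^2,\qquad m^2=M^2e^{-4\pi/f}. \tag{1}
$$

Ksenzov [2] obtained (1), up to an undetermined coefficient, by separating classical and quantum fields and assuming that the points of space may be replaced by small spheres. Corrections in $1/N$ have been calculated formally (see [3] for the lattice model). At finite $N$ the Bethe ansatz predicts the value $\frac18m_{ph}^2\cot\frac{\pi}{N-2}$, where $m_{ph}$ is the particle mass [4]. This prediction rests on the conjectured $S$-matrix.

Less has been proved about the functional integral itself. At fixed $f$ the free energy tends to that of the spherical model [5], the $1/N$ expansion is asymptotic, and there is a mass gap for $N\ge N_0(f)$ [6]. The explicit range obtained in [7] is $1/f\le {\rm const}\cdot\ln N$, that is, $N$ must exceed a power of $M/m$. The continuum linear sigma model was treated in [8], with a quartic coupling growing more slowly than $\ln N$. Recent results at $N=3,4$ concern the mass gap and the limit of the correlation functions [9]. As far as we know, they do not evaluate the vacuum energy.

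Our purpose is to derive (1) from the functional integral at finite $N$, with a bound on the error, and to find how large $N$ has to be.

The vacuum energy also has a perturbative part, whose subtraction is ambiguous at finite $N$ [10]. We avoid this subtraction by using the effective potential $V$, counted from its minimum. At $N=\infty$, in the continuum limit, it is [11]

$$
V=\frac{N}{8\pi}M^2e^{-4\pi(1-\langle\sigma\rangle^2)/f}-\varepsilon^n_{vac}
=\varepsilon^n_{vac}\,(e^t-1),\qquad t=\frac{4\pi}{f}\langle\sigma\rangle^2 .
$$

For any $N$, in infinite volume, we therefore define

$$
\varepsilon^n_{vac}(t)=\frac{V}{e^t-1},\qquad
\eta=\sup_{1\le t\le 2\pi/f}\left|\frac{\varepsilon^n_{vac}(t)}{Nm^2/8\pi}-1\right| . \tag{2}
$$

The upper limit corresponds to $\langle\sigma\rangle^2=1/2$. With the lattice regularization specified below, our result is the following.

*There are absolute constants $c,K>0$ such that, for all $N\ge2$ and $f\le c$,*

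$$
\eta\le K\Big(\lambda\ln\frac1\lambda+e^{-\pi/f}\Big)\qquad\text{if}\quad \lambda\equiv\frac{\ln N}{Nf}\le c, \tag{3}
$$

$$
\eta\ge c\,\min\Big(1,\frac1{Nf}\Big)\qquad\text{if}\quad f\ln N\le c . \tag{4}
$$

The cutoff is removed when $\ln(M/m)=2\pi/f\to\infty$. By (3), eq. (1) holds in this limit whenever $Nf/\ln N\to\infty$. By (4), it fails along any sequence on which $Nf$ stays bounded. A deviation of order $1/Nf$ is what one expects from the coefficient $N-2$ in the one-loop beta function [12].

The idea of the calculation is to enclose the propagator of the quantum fields between two bounds. For a suitably chosen classical field, the quantum fields are dominated by free fields with a definite mass. This is a massive form of the Gaussian domination of [13]. The opposite bound is a form of Mermin's inequality [14], in which we rotate the field in a plane containing its own block average. The constraint makes the two bounds almost equal.

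We start from the Lagrangian $\frac N{2f}(\partial_\mu\sigma^a)^2$ with $\sigma^a\sigma^a=1$, and put $\phi=R\sigma$, $R^2=N/f$. The model is placed on a periodic $L\times L$ lattice with unit spacing and even $L$. For this regularization $M^2=32$. With a constant source $J\in\mathbb R^N$,

$$
Z(J)=\int\prod_x d\phi_x\,e^{-S},\qquad
S=\frac12\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2-\sum_xJ\cdot\phi_x ,
$$

$$
P(J)=L^{-2}\ln\frac{Z(J)}{Z(0)},\qquad
V(\Phi)=\sup_J\,[J\cdot\Phi-P(J)],\qquad t=\frac{4\pi\Phi^2}{N}. \tag{5}
$$

Here $d\phi_x$ is the uniform measure on the sphere of radius $R$. The function $V$ is convex, depends only on $|\Phi|$, is non-decreasing in it, vanishes at $0$ and is infinite for $|\Phi|>R$. The convex functions $P$ converge as $L\to\infty$, and their limit has asymptotic slope $R$. Hence $V$ converges uniformly for $\Phi^2\le R^2/2$. It is thus enough to prove (3) and (4) for all sufficiently large $L$, at fixed $N$ and $f$.

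Below, $K$ denotes absolute constants, $A\lesssim B$ means $A\le KB$, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$. We write $\|F\|=\langle|F|^2\rangle^{1/2}$, $(h,\phi)=\sum_xh_x\cdot\phi_x$, $\int_p=L^{-2}\sum_p$ and $\hat p^2=\sum_i4\sin^2(p_i/2)$, with $p\in(-\pi,\pi]^2$.

Let $G=(-\Delta+\mu^2)^{-1}$ be the free lattice propagator with the mass

$$
\mu^2=m^2e^z,\qquad -1\le z\le 2\pi/f+1 .
$$

In this range $\mu\lesssim\mu_0\equiv e^{-\pi/f}$. Put $g=G(0)$ and $\gamma(x)=2(g-G(x))$. We shall use the standard estimates

$$
4\pi g=\ln\frac{32}{\mu^2}+O(\mu),\qquad
0\le G(x)\lesssim1+\ln_+\frac1{\mu(1+|x|)},\qquad \gamma(x)\lesssim\ln(2+|x|), \tag{6}
$$

together with $\gamma(x)\asymp\ln|x|$ for $2\le|x|\le1/\mu$. In particular, $g\asymp1/f$.

We now decompose the field as $\phi_x=\Phi+q_x$. For given $\mu$, the classical field $\Phi$ is chosen as any maximum point of $\frac12\mu^2\Phi^2-V(\Phi)$, and all averages are taken with the source $J=\mu^2\Phi$. By this choice, for every vector $\Phi'$,

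$$
V(\Phi')\ge V(\Phi)+J\cdot(\Phi'-\Phi)+\tfrac12\mu^2|\Phi'-\Phi|^2 .
$$

Taking the Legendre transform and using $P(J)\ge J\cdot\Phi-V(\Phi)$, we get

$$
P(J+h)\le P(J)+h\cdot\Phi+\frac{h^2}{2\mu^2},\qquad h\in\mathbb R^N. \tag{7}
$$

In particular, $\langle\phi_x\rangle=\nabla P(J)=\Phi$.

To extend (7) to sources depending on $x$ we use the chessboard estimate [15]. It states that, for finite positive measures $\nu_x$ of compact support in $\mathbb R^N$,

$$
\int\prod_xd\nu_x(\psi_x)\,e^{-\frac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2}\le\prod_x{\cal Z}[\nu_x]^{1/L^2},
$$

where ${\cal Z}[\nu]$ is the same integral with the measure $\nu$ at every site. Combining it with a shift of the field is a familiar device [13, 15, 16]. Given $h_x$, put $b=Gh$. Then

$$
-\tfrac12\sum|\nabla\phi|^2+(h,\phi)=-\tfrac12\sum|\nabla(\phi-b)|^2+\tfrac12\sum|\nabla b|^2+\mu^2(b,\phi).
$$

Take for $\nu_x$ the image of $e^{(J+\mu^2b_x)\cdot\phi}d\phi$ under $\phi\mapsto\phi-b_x$. A constant shift does not change gradients, so ${\cal Z}[\nu_x]=Z(J+\mu^2b_x)$. Therefore

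$$
\ln\langle e^{(h,\phi)}\rangle\le\tfrac12\sum|\nabla b|^2+\sum_x[P(J+\mu^2b_x)-P(J)] .
$$

Inserting (7) and using $\mu^2\sum b_x=\sum h_x$, we obtain

$$
\langle e^{(h,q)}\rangle\le e^{\frac12(h,Gh)} . \tag{8}
$$

At second order in $h$, eq. (8) says that the propagator $C^{aa}(p)$ of each component of $q$ is at most $\hat G(p)=(\hat p^2+\mu^2)^{-1}$. We define the deficit

$$
D=Nd=\sum_a\int_p\big[\hat G(p)-C^{aa}(p)\big]\ge0 .
$$

The average of the constraint is $R^2=\Phi^2+Ng-D$. By (6) this reads

$$
t=z+4\pi d+O(\mu_0). \tag{9}
$$

For $d=0$ this is the gap equation of the large $N$ limit. The problem is to estimate $d$.

We need two consequences of (8). Let $A(q)\ge0$ be a quadratic form, and let $a_i$ be the eigenvalues of $AG$. Writing $e^{\beta A}$ as a Gaussian average of exponentials linear in $q$, we find

$$
\langle e^{\beta A}\rangle\le\prod_i(1-2\beta a_i)^{-1/2},\qquad 0\le2\beta\max a_i<1. \tag{10}
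$$

As shown in [17], it follows that for $\tau>0$

$$
{\rm Prob}\Big\{A>\sum a_i+2\Big(\tau\sum a_i^2\Big)^{1/2}+2\tau\max a_i\Big\}\le e^{-\tau}. \tag{11}
$$

Hence $\|(A-\sum a_i)_+\|\lesssim(\sum a_i^2)^{1/2}$.

The second consequence concerns short waves. Let $r=\omega*\phi$, where the real scalar kernel $\omega$ satisfies $|\hat\omega(p)|^2\le\ell^2\hat p^2$, and put $\gamma_\omega=\int_p|\hat\omega|^2\hat G$. Let $Q^{ab}$ be the average of $r_x^ar_x^b$ over a square of side $\lceil n\ell\rceil$ containing the origin. Then the largest eigenvalue $\Lambda$ of the matrix $Q$ obeys, for $0<\zeta\le1/2$,

$$
(1-\zeta^2)\|\Lambda\|\le\gamma_\omega+K\big(\sqrt{\gamma_\omega H}+H\big),\qquad H=\frac N{n^2}\ln\frac3\zeta . \tag{12}
$$

This follows by the usual net argument. For a fixed unit vector $e$, the form $e\cdot Qe$ has $\sum a_i=\gamma_\omega$. It has $\max a_i\le n^{-2}$, because $|\hat\omega|^2\hat G\le\ell^2$. The unit sphere has a $\zeta$-net with at most $(3/\zeta)^N$ points, and one of them satisfies $e\cdot Qe\ge(1-\zeta^2)\Lambda$. We apply (11) at each point of the net, with $\tau$ replaced by $\tau+N\ln(3/\zeta)$. Adding the probabilities and integrating the tail gives (12).

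Let us turn to the lower bound on the propagator. Direct $\Phi$ along the $N$-th axis and write $\phi=(\xi,\chi)$, where $\xi=\phi^1$ and $\chi$ comprises the other components. Let $C(p)$ be the propagator of $\xi$. It is common to all $N-1$ transverse components. The rotations at one site are generated by

$$
T_x^b=\chi_x^b\frac{\partial}{\partial\xi_x}-\xi_x\frac{\partial}{\partial\chi_x^b},\qquad b=2,\dots,N .
$$

They preserve the measure, so that $\langle T_x^bF\rangle=\langle F\,T_x^bS\rangle$. In terms of the symmetry current $j^{ab}_{xy}=\phi_x^a\phi_y^b-\phi_x^b\phi_y^a$ we have

$$
T_x^bS=\sum_{y\sim x}j_{xy}^{1b}+J^b\xi_x .
$$

Take a real function $u_x$, a constant vector $v^0\in\mathbb R^{N-1}$ and an even real kernel $k$. Put

$$
v=v^0+k*\chi,\qquad \rho_x=v_x\cdot\chi_x,\qquad X=\sum_xu_xv_x^bT_x^b .
$$

Then $X\xi_x=u_x\rho_x$ and $X\chi_x=-u_x\xi_xv_x$. Since $T_x^bv_x^b=-(N-1)k(0)\xi_x$, integration by parts gives

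$$
\langle XF\rangle=\langle FY\rangle,\qquad Y=XS+(N-1)k(0)(u,\xi). \tag{13}
$$

In particular $\langle Y^2\rangle=\langle XY\rangle$, where

$$
XY=\sum_{\langle xy\rangle}(u_xv_x^b-u_yv_y^b)\,Xj^{1b}_{xy}
+\sum_xu_x^2\rho_x\big[J\cdot v_x+(N-1)k(0)\big]+\sum_xu_x(Xv_x^b)\,T_x^bS .
$$

The term belonging to the bond $\langle xy\rangle$ equals

$$
u_x^2\rho_x\,v_x\cdot\chi_y+u_y^2\rho_y\,v_y\cdot\chi_x-2u_xu_y\rho_x\rho_y+\xi_x\xi_y|u_xv_x-u_yv_y|^2 .
$$

The last sum is integrated by parts once more, with $Xv_x=-\sum_yk(x-y)u_y\xi_yv_y$. Its average is

$$
-k(0)\sum_xu_x^2\langle\rho\rangle+(N-1)\sum_{x,y}k(x-y)^2u_xu_y\langle\xi_x\xi_y\rangle .
$$

Now take $F=(u,\xi)$ in (13), add the equations for $u=\cos px$ and $u=\sin px$, and apply the Schwarz inequality. In this sum $u_xu_y$ becomes $\cos p(x-y)$. For a bond in the direction $i$, the bond term becomes

$$
4\sin^2(p_i/2)\,(\rho_x\rho_y+\xi_x\xi_y\,v_x\cdot v_y)+E_{xy},
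$$

where, with $\delta v=v_y-v_x$,

$$
E_{xy}=(\delta v\cdot\chi_x)(\delta v\cdot\chi_y)+\xi_x\xi_y|\delta v|^2-v_x^b\,\delta v^c\,j^{bc}_{xy}. \tag{14}
$$

We arrive at the inequality

$$
\langle\rho\rangle^2\le C(p)\Big[\hat p^2\big(\|\rho\|^2+\|\xi v\|^2\big)+I\Big], \tag{15}
$$

$$
I=\langle\rho\,J\cdot v\rangle+\sum_{y=e_1,e_2}\langle E_{0y}\rangle+(N-2)k(0)\langle\rho\rangle
+(N-1)\sum_yk(y)^2\cos py\,\langle\xi_0\xi_y\rangle ,
$$

where $e_1,e_2$ are the unit lattice vectors.

For $k=0$ and $v^0$ the unit vector along the $N$-th axis, this is Mermin's inequality. In that case $I=\mu^2\Phi^2$ and $\|\rho\|^2+\|\xi v\|^2\le\Phi^2+2g$, so that

$$
1-\frac{C(p)}{\hat G(p)}\le\frac{2g}{\Phi^2}=\frac{8\pi g}{Nt}. \tag{16}
$$

This bound alone makes $d$ small only for $N\gg1/f^2$. We shall use it at small momenta. At larger momenta we take a block field for $v$.

Assume the hypothesis of (3). Then $N$ is large, $1/f\le N$, and $N\le R^2\le N^2$. Fix $p$ with

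$$
s\equiv\ln\frac{|p|}{\mu}\ge4\ln N ,
$$

and put

$$
\kappa=|p|/N^3,\qquad\kappa'=|p|/N,\qquad B=\Phi^2+Ns .
$$

Notice that $s\lesssim g$ and $\kappa\ge N\mu$. Take $v^0=0$, and let $k$ be the Fejér kernel, $\hat k(l)=\prod_i(1-|l_i|/\kappa)_+$. It satisfies $\sum k=1$ and $0\le k\lesssim\kappa^2$. Let $k'$ be the same kernel with $\kappa'$ in place of $\kappa$, and put $\bar\phi=k*\phi$, $\bar\phi'=k'*\phi$.

First we show that

$$
|I|\lesssim\kappa^2R^4 . \tag{17}
$$

We have $|v|\le R$, $|J|\le\mu^2R$ and $\sum k^2\lesssim\kappa^2$. Also $\|\delta v\|\le\kappa R$, since $v$ contains only momenta $|l_i|\le\kappa$. This gives (17) for every term except the last one in (14).

For that term we use the standard diamagnetic inequality. Insert on each bond a rotation by an angle $\alpha_{xy}$ in the plane $(b,c)$. In polar coordinates in this plane, the bond and source weights have non-negative Fourier coefficients, and the insertion only multiplies these by phases. Hence it cannot increase $Z$. At second order in $\alpha$ we get

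$$
\Big\|\sum\alpha_{xy}j_{xy}^{bc}\Big\|^2\le\big(\|\phi^b\|^2+\|\phi^c\|^2\big)\sum\alpha_{xy}^2 .
$$

The product $v^b\delta v^c$ contains only momenta $|l_i|\le2\kappa$. By translation invariance, we may replace $j$ in the average of (14) by its projection $\Pi j$ on these momenta. The last inequality gives $\sum_{b,c}\|\Pi j^{bc}\|^2\lesssim\kappa^2NR^2$. The term in question is therefore at most $K\kappa^2R^3\sqrt N\le K\kappa^2R^4$, and (17) is proved.

Next we show that $\rho$ fluctuates little. Let $k_*$ be any of the kernels $k$, $k'$, $(k+k')/2$. Put

$$
\phi_*=\sum_xk_*(x)\phi_x=\Phi+q_*,\qquad g_*=\sum_{x,y}k_*(x)k_*(y)G(x-y).
$$

We have $k_*\lesssim\kappa'^2$, and by (6) $G(x)\lesssim s+\ln_+[1/(\kappa'(1+|x|))]$. It follows that

$$
g_*^2\le\sum_{x,y}k_*(x)k_*(y)G(x-y)^2\lesssim s^2 . \tag{18}
$$

The deviation of $\phi_*^2$ from its free value can be written in two ways:

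$$
\phi_*^2-\Phi^2-Ng_*=2\Phi\cdot q_*+(q_*^2-Ng_*)=-D-\big[A_*-N(g-g_*)\big]. \tag{19}
$$

Here $A_*=\sum_xk_*(x)|q_x-q_*|^2$, which equals $R^2-\phi_*^2$ because of the constraint.

By (8), (11) and the first expression, the positive part of (19) has norm $\lesssim|\Phi|\sqrt s+\sqrt N s$. The form $A_*$ has $\sum a_i=N(g-g_*)$. It is bounded by $\sum k_*(x)q_x^2$, so (18) gives $\sum a_i^2\lesssim Ns^2$. By (11) and the second expression, the negative part of (19) has norm $\lesssim D+\sqrt Ns$. Thus

$$
\|\phi_*^2\|\lesssim B,\qquad\|\phi_*^2-\Phi^2-Ng_*\|\lesssim D+\sqrt{sB}.
$$

Since $\bar\phi\cdot\bar\phi'=2\big|\frac{\bar\phi+\bar\phi'}2\big|^2-\frac12\bar\phi^2-\frac12\bar\phi'^2$, the three kernels together give

$$
\|\bar\phi\cdot\bar\phi'-B_0\|\lesssim D+\sqrt{sB},\qquad B_0=\Phi^2+N\int_l\hat k\hat k'\hat G\asymp B . \tag{20}
$$

In the last relation we used $\ln(\kappa/\mu)\ge s/4$.

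There remain the short waves $r=\phi-\bar\phi'$. Eq. (12) applies to them with $\ell=3/\kappa'$, $n=\sqrt N$, $\zeta=1/2$, and gives $\|\Lambda\|\lesssim g$. In the corresponding square the field $\bar\phi$ is almost constant: $\|\bar\phi_x-\bar\phi_0\|\lesssim R\sqrt N\kappa/\kappa'$. Averaging over the square and using $|r|\le2R$, we find

$$
\|\bar\phi\cdot r\|^2\lesssim\langle\bar\phi_0^2\Lambda\rangle+R^4N^{-3}\lesssim gB .
$$

Besides, $\|\xi\bar\phi\|^2\le\|\xi^2\|\,\|\bar\phi^2\|\lesssim gB$. Since $\rho=\bar\phi\cdot\bar\phi'+\bar\phi\cdot r-\bar\phi^1\xi$, we conclude that

$$
\|\rho-B_0\|^2+\|\xi v\|^2\lesssim D^2+gB . \tag{21}
$$

From (15), (17) and (21) we get

$$
1-\frac{C(p)}{\hat G(p)}\lesssim\frac{d^2}{s^2}+\frac g{Ns},\qquad s\ge4\ln N . \tag{22}
$$

Indeed, there is nothing to prove unless the right side is small, and this side is at least $(D^2+gB)/B^2$. Then (21) implies $\langle\rho\rangle\asymp B$. Divide (15) by $\langle\rho\rangle^2$ and use $\|\rho\|^2\le\langle\rho\rangle^2+\|\rho-B_0\|^2$. The term with $I$ is at most $K\kappa^2N^2\lesssim\hat p^2N^{-4}$, and $N^{-4}\lesssim g/Ns$. This gives (22).

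We can now sum over momenta. The longitudinal component contributes at most $g$ to $D$. For the transverse ones we use (16) when $s<s_0$ and (22) when $s\ge s_0$, where $s_0\ge4\ln N$. The first region contributes $O(s_0)$ to $\int_p\hat G$, and each unit interval of $s$ contributes $O(1)$. As $s\lesssim g\lesssim N$, we obtain

$$
d\le K_1\Big(\frac g{Nt}\,s_0+\frac{d^2}{s_0}+\frac gN\ln N\Big)
$$

with an absolute constant $K_1$. Choose $s_0=4\ln N+2K_1d$. The middle term then contributes at most $d/2$. If $t$ exceeds a large enough multiple of $\lambda$, the part of the first term proportional to $d$ contributes at most $d/4$. Therefore

$$
\text{either}\quad t\lesssim\lambda\qquad\text{or}\qquad d\lesssim\lambda\Big(1+\frac1t\Big). \tag{23}
$$

Let us show, on the other hand, that the deficit cannot be too small. The reason is that short waves must be almost orthogonal to the local direction of the field, while (12) forbids the other $N-1$ directions to make up for the loss.

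Assume now the hypothesis of (4), and let $0\le z\le2$. Put $\ell=\lceil e^{c_0/f}\rceil$, where $c_0$ is a small absolute constant and the constant $c$ in (4) is much smaller than $c_0$. Take

$$
r_x=\phi_{x+\ell e_1}-\phi_x,\qquad n=N^2,\qquad\zeta^2=\frac1{4N}.
$$

Then $\gamma_\omega=\gamma(\ell e_1)\asymp c_0/f$ is large, and $H\lesssim N^{-2}$. Since $(N-1)/(1-\zeta^2)\le N-3/4$, eq. (12) gives

$$
(N-1)\langle\Lambda\rangle\le(N-\tfrac12)\gamma_\omega . \tag{24}
$$

For $x\ne0$ consider $A_x=|\phi_x-\phi_0|^2$ and $\Theta=A_x/(N\gamma(x))-1\ge-1$. From $|e^{ipx}-1|^2\le4$ we have $\langle A_x\rangle\ge N\gamma(x)-4D$. From (10),

$$
\langle e^{\Theta/2}\rangle\le e^{-1/2}(1-1/N)^{-N/2}\le1+K/N .
$$

Since $e^{\Theta/2}\ge1+\Theta/2+\Theta^2/16$ for $\Theta\ge-1$, these two bounds imply

$$
\|A_x-N\gamma(x)\|^2\lesssim N\gamma(x)\,(\gamma(x)+D). \tag{25}
$$

Suppose that $D\le\gamma_\omega$. By the constraint, $2\phi_0\cdot r_x=A_x-A_{x+\ell e_1}$. For $x$ in the square, $\gamma(x)$ and $\gamma(x+\ell e_1)$ are $\lesssim\ln(n\ell)\lesssim\gamma_\omega$. Moreover,

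$$
\sum_x\big[\gamma(x+\ell e_1)-\gamma(x)\big]^2=4\int_p|\hat\omega|^2\hat G^2\le4\ell^2g .
$$

Averaging over the square and using (25), we find for the unit vector $\sigma_0=\phi_0/R$

$$
\langle\sigma_0\cdot Q\sigma_0\rangle\lesssim\frac fN\Big(N\gamma_\omega^2+\frac{N^2g}{n^2}\Big)\lesssim c_0\gamma_\omega+1 .
$$

By the choice of constants, the left side is at most $\gamma_\omega/4$. But ${\rm tr}\,Q\le\sigma_0\cdot Q\sigma_0+(N-1)\Lambda$, so that (24) gives

$$
N\gamma_\omega-4D\le\langle{\rm tr}\,Q\rangle\le(N-\tfrac14)\gamma_\omega .
$$

Thus $D\ge\gamma_\omega/16$ in every case, that is,

$$
d\gtrsim\frac1{Nf},\qquad0\le z\le2 . \tag{26}
$$

In order to pass to the vacuum energy, put

$$
w(t)=\frac{8\pi V}{Nm^2},\qquad U(z)=\max_{t\ge0}\,[e^zt-w(t)]\ge0 .
$$

The maximum points $t_z$ are exactly the classical fields chosen above. The function $U$ is convex in $e^z$, and $dU/dz=e^zt_z$ for almost all $z$.

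Under the hypothesis of (3), eqs. (9) and (23) give

$$
|t_z-z_+|\lesssim\mu_0+\lambda+\frac{\lambda}{\sqrt\lambda+|z|}, \tag{27}
$$

where $z_+=\max(z,0)$. To see this, put $x=t_z-z_+$. Then $x\ge-K\mu_0$, because $d\ge0$. If $x$ exceeds a large multiple of $\mu_0+\lambda$, the second alternative in (23) holds, and (9) yields $x(x+|z|)\lesssim\lambda$.

Let $\eta_0=\mu_0+\lambda\ln(1/\lambda)$. We have $0\le U(-1)\le t_{-1}\lesssim\eta_0$. Integrating (27), we obtain for $z\ge0$

$$
U(z)=(z-1)e^z+1+O(\eta_0e^z).
$$

Now let $1\le t\le2\pi/f$. Taking $z=t$ gives

$$
w(t)\ge te^t-U(t)=e^t-1+O(\eta_0e^t).
$$

Taking $z=t+K\mu_0$, we have $t_z\ge t$ by (9). Since $w$ is non-decreasing,

$$
w(t)\le w(t_z)=e^zt_z-U(z)=e^t-1+O(\eta_0e^t).
$$

This proves (3), and we get the final result

$$
\varepsilon^n_{vac}(t)=\frac N{8\pi}M^2e^{-4\pi/f}\Big[1+O\Big(\lambda\ln\frac1\lambda+e^{-\pi/f}\Big)\Big],\qquad\lambda=\frac{\ln N}{Nf}. \tag{28}
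$$

Under the hypothesis of (4), $\mu_0$ is negligible compared with $1/Nf$. Then (9) and (26) give $t_z\ge z+c_1/Nf$ for $0\le z\le2$, with an absolute $c_1>0$. Hence

$$
U(2)\ge e^2+1+\frac{c_1}{Nf}. \tag{29}
$$

Suppose that $\eta\le1/2$. We have $2\le t_2\le4\pi/f$. If $t_2>2\pi/f$, then $w(t_2)\ge\frac12(e^{2\pi/f}-1)>e^2t_2$, which contradicts $U\ge0$. So $t_2$ lies in the range of (2), and

$$
U(2)\le\max_t\,[e^2t-(1-\eta)(e^t-1)]\le e^2+1+K\eta .
$$

Comparison with (29) proves (4).

We have obtained the non-perturbative vacuum energy density, together with its coefficient, from the functional integral at finite $N$. The same calculation gives the effective potential throughout the range (2). The number of components need only be slightly larger than the logarithm of the cutoff. The orthogonality of the short waves to the local direction of the field shows that a number proportional to this logarithm is not enough.

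Our bounds leave undecided the narrow region where $Nf\to\infty$ while $Nf/\ln N$ stays bounded. They also do not prove the Bethe ansatz value at fixed $N$, where $m$ must be replaced by the particle mass.

**References**

[1] V. A. Novikov, M. A. Shifman, A. I. Vainshtein, V. I. Zakharov, Phys. Rep. 116 (1984) 103.

[2] V. G. Ksenzov, arXiv:hep-th/9511055.

[3] P. Biscari, M. Campostrini, P. Rossi, Phys. Lett. B242 (1990) 225.

[4] M. Mariño, R. Miravitllas, T. Reis, arXiv:2111.11951; see also Z. Bajnok, J. Balog, I. Vona, arXiv:2501.16435.

[5] M. Kac, C. J. Thompson, Phys. Norveg. 5 (1971) 163.

[6] A. J. Kupiainen, Commun. Math. Phys. 73 (1980) 273; C. Kopper, Commun. Math. Phys. 202 (1999) 89.

[7] K. R. Ito, H. Tamura, Commun. Math. Phys. 202 (1999) 127.

[8] M. G. Delgadino, S. A. Smith, arXiv:2601.19630.

[9] OpenAI, *The canonical massive continuum limit of the two-dimensional O(3) model* and *Exact mass asymptotics for the two-dimensional O(4) lattice model*, preprints (2026), github.com/openai/math; J. Ding, F. Huang, P. Yang, arXiv:2611.04908.

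[10] F. David, Nucl. Phys. B209 (1982) 433; B234 (1984) 237.

[11] S. Coleman, R. Jackiw, H. D. Politzer, Phys. Rev. D10 (1974) 2491; W. A. Bardeen, B. W. Lee, R. E. Shrock, Phys. Rev. D14 (1976) 985.

[12] A. M. Polyakov, Phys. Lett. B59 (1975) 79.

[13] J. Fröhlich, B. Simon, T. Spencer, Commun. Math. Phys. 50 (1976) 79.

[14] N. D. Mermin, J. Math. Phys. 8 (1967) 1061.

[15] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Commun. Math. Phys. 62 (1978) 1; for a review see M. Biskup, arXiv:math-ph/0610025.

[16] J. Fröhlich, B. Simon, Ann. Math. 105 (1977) 493.

[17] D. Hsu, S. M. Kakade, T. Zhang, Electron. Commun. Probab. 17 (2012), no. 52.
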